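\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{example}[prop]{Example}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\D}{\mathsf{D}}
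\newcommand{\R}{\mathsf{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\debar}{\bar\partial}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\nf}{\mathrm{nf}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\RHom}{\mathsf{RHom}}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A Torelli theorem for quaternionic Dolbeault algebras]{A Torelli theorem for quaternionic Dolbeault algebras\\ of hyper-holomorphic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
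We prove that the quaternionic Dolbeault DG algebra of a stable projectively hyper-holomorphic bundle determines the complexified Levi-Civita connection of its moduli space. At a general point of a moduli space with irreducible holonomy, it determines the hyper-K\"ahler metric up to scale. In particular, the algebra can be formal only when the moduli space is flat, which answers a question of Meazzini and Onorati in the negative. We deduce that quadraticity fails for deformations of autodual connections, already on K3 surfaces.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Formality theorems say that certain DG algebras of geometric origin contain no more information than their cohomology. The model is the theorem of Deligne--Griffiths--Morgan--Sullivan~\cite{DGMS} on compact K\"ahler manifolds. Goldman and Millson~\cite{GM88} extended it to forms with values in the endomorphisms of a unitary flat bundle, and concluded that the deformation space of such a flat connection is a quadratic cone.

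Hyper-K\"ahler geometry provides a second family of results of this kind. Verbitsky~\cite{V96} proved that the Kuranishi space of a stable projectively hyper-holomorphic bundle $E$ is a quadratic cone. Derived endomorphisms of polystable sheaves on K3 surfaces are formal by~\cite{BZ,BMM21}, and in any dimension the Dolbeault algebra $A^{0,\ast}(\End E)$ is formal by work of Meazzini--Onorati~\cite{MO} and Beckmann~\cite{Bec}.

The Dolbeault algebra involves a single complex structure. The hyper-K\"ahler counterpart of the algebra of Goldman and Millson is Verbitsky's \emph{quaternionic Dolbeault algebra}~\cite{V07} with coefficients in $\End E$, which we denote by $\D(E)$. Meazzini and Onorati showed that it controls deformations of autodual connections, in the sense of Kaledin--Verbitsky~\cite{KV}. They noticed that the method of~\cite{DGMS} does not apply to it, and asked whether it is formal nonetheless~\cite[Question~3.15]{MO}.

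We show that $\D(E)$ is in general very far from formal: it remembers the metric of the moduli space. Call \emph{branches} of $E$ the irreducible components of its reduced Kuranishi germ. The Kuranishi space can be singular, as Bottini has shown~\cite{Bot26}, but by a theorem of Verbitsky~\cite{V96,V99} every branch is smooth and its $L^2$ metric is hyper-K\"ahler. Our main result is the following.

\begin{thm*}[Theorem~\ref{thm:torelli}]
Let $E$ and $E'$ be stable projectively hyper-holomorphic bundles on two irreducible holomorphic symplectic manifolds. If the DG algebras $\D(E)$ and $\D(E')$ are quasi-isomorphic, then there is a bijection $M\mapsto M'$ between the branches of $E$ and those of $E'$ such that:
\begin{enumerate}
\item the complexified formal germs of $M$ and $M'$, with their Levi-Civita connections, are isomorphic;
\item if $M$ has irreducible holonomy, and neither its curvature tensor nor the covariant derivative of this tensor vanishes at $[E]$, then the Riemannian germs $(M,[E])$ and $(M',[E'])$ are isometric up to a constant factor.
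\end{enumerate}
\end{thm*}

The non-vanishing conditions in (2) hold outside a proper real analytic subset. When the moduli spaces are irreducible holomorphic symplectic manifolds, the isometry is global. For instance, the Ricci-flat metric of a very general polarised K3 surface of degree at least four is determined by a DG algebra whose cohomology has dimension eight (Example~\ref{ex:K3}). The same method settles the formality question.

\begin{thm*}[Theorem~\ref{thm:flat} and Corollary~\ref{cor:complete}]
Let $E$ be a stable projectively hyper-holomorphic bundle. If $\D(E)$ is formal, then every branch of $E$ is flat. The converse holds if $\Ext^\ast(E,E)$ is the exterior algebra on $\Ext^1(E,E)$.
\end{thm*}

This gives non-formal examples in every even complex dimension. For bundles with exterior Yoneda algebra we also prove the converse of (2) above, so that $\D(E)$ is a complete invariant of the metric germ up to scale.

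These statements concern the associative structure, and they have no analogue for the underlying DG Lie algebra: for a stable bundle on a K3 surface the latter is homotopy abelian, by~\cite[Proposition~3.16]{MO}. The curvature becomes visible in ordinary deformation theory after passing to direct sums.

\begin{thm*}[Theorem~\ref{thm:cone} and Corollary~\ref{cor:autodual}]
If $E$ has a non-flat branch, then for all large $N$ the Kuranishi space of the DG Lie algebra $\D(E^{\oplus N})$ is not a cone. In particular, there are hyper-holomorphic connections on K3 surfaces whose space of autodual deformations is not quadratic.
\end{thm*}

Here is the idea of the proof. The complexification of a branch $M$ is a component of the deformation space attached to $\D(E)$. Since $\D(E)$ is associative, we can ask along which bivector fields the universal family extends to a first order non-commutative deformation of this component. We prove that these are the sections of a parallel subbundle of $\Lambda^2T_\CC M$, and that such a subbundle determines the Levi-Civita connection. If $M$ has real dimension four, the subbundle consists of the anti-self-dual bivectors, which classically determine the conformal structure.

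Non-commutative thickenings of moduli spaces were introduced by Kapranov~\cite{Kap} and developed by Toda~\cite{Tod}. That the neighbourhood of a twistor line encodes a metric goes back to Penrose~\cite{Pen}, and our comparison of connections uses the formulas of paraconformal geometry~\cite{BE}. The kernel of the Yoneda product, which plays a central role below, was studied for other purposes by Bottini--Carini~\cite{BC}. Reductivity was used to pass from quadraticity to formality in~\cite{BMM22}, and a related averaging argument appears in our last section.

\subsection*{Structure of the paper}
Section~\ref{sec:hulls} is algebraic: it recalls the non-commutative hull of a DG algebra and attaches to it a module of bivectors. Section~\ref{sec:moduli} collects the facts that we need on hyper-holomorphic bundles. In Section~\ref{sec:qD} we compute the module of bivectors for the quaternionic Dolbeault algebra. Section~\ref{sec:metric} contains the Torelli theorem, the formality criterion and the examples, and Section~\ref{sec:autodual} the application to autodual connections. Results of~\cite{MO} are quoted with the numbering of the arXiv version.

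%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Non-commutative hulls of DG algebras}\label{sec:hulls}

In this section $(D,d)$ is a non-negatively graded associative DG algebra over $\CC$ with finite-dimensional cohomology. A \emph{complete local algebra} is a quotient $\Lambda$ of a ring of non-commutative power series $\CC\langle\!\langle t_1,\dots,t_e\rangle\!\rangle$ by a proper closed two-sided ideal. We write $\m$ for its maximal ideal. Homomorphisms and derivations are continuous.

\subsection{The Kuranishi construction}
A Maurer--Cartan element over $\Lambda$ is an element $a\in D^1\hot\m$ with $da+a^2=0$. The gauge group $1+D^0\hot\m$ acts on these by $a\mapsto gag^{-1}-(dg)g^{-1}$.

Choose a projection $p$ of $D$ onto a space of cocycles representing its cohomology, and a homotopy $\delta$ with $d\delta+\delta d=1-p$ and $\delta^2=\delta p=p\delta=0$. Let $\tau_1,\dots,\tau_e$ be a basis of $pD^1$, and put $F=\CC\langle\!\langle t_1,\dots,t_e\rangle\!\rangle$. The equation
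\[ u=\textstyle\sum_i\tau_it_i-\delta(u^2) \]
has a unique solution $u\in D^1\hot\m_F$. Let $r_1,\dots,r_k\in\m_F^2$ be the coordinates of $p(u^2)$. The \emph{non-commutative hull} of $D$ is the quotient $\R$ of $F$ by the closed ideal generated by the $r_j$. We use the following standard facts; see~\cite{GM88,GM90} for the Kuranishi construction and~\cite{ELO,Seg} for non-commutative bases.

\begin{itemize}
\item[(K1)] The map $\rho\mapsto\rho(u)$ is a bijection between homomorphisms $\R\to\Lambda$ and Maurer--Cartan elements $a$ over $\Lambda$ with $\delta a=0$. Every Maurer--Cartan element is gauge equivalent to one of these.
\item[(K2)] The algebra $\R$ is a hull for the functor of Maurer--Cartan elements modulo gauge. Up to isomorphism it depends only on the quasi-isomorphism class of $D$.
\item[(K3)] Let $T=(T_1,\dots,T_e)$ be generic $N\times N$ matrices. The usual commutative hull of the DG Lie algebra $D\otimes\Mat_N(\CC)$ is the quotient $\R_N$ of the power series ring in the entries of the $T_i$ by the entries of the matrices $r_j(T)$. In particular $\R_1$ is the abelianisation $\R^{\ab}$.
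\end{itemize}

\subsection{Liftable bivectors}
Let $O=\CC[[s_1,\dots,s_q]]$ and $\Theta=\Der_\CC(O)$. A bivector $P\in\Lambda^2_O\Theta$ defines a complete local algebra $O_P=O\oplus O\hbar$, in which $\hbar$ is central, $\hbar^2=0$, and
\[ f\ast g=fg+P(f,g)\hbar\qquad\text{for }f,g\in O. \]
Here $(v\wedge w)(f,g)=v(f)w(g)-w(f)v(g)$. The product is associative because $P$ is a derivation in each argument.

\begin{defn}\label{def:liftable}
For a surjection $\rho\colon\R\to O$, we denote by $\cL(\rho)\subseteq\Lambda^2\Theta$ the set of bivectors $P$ such that, for some non-zero $f\in O$, the map $\rho$ lifts to a homomorphism $\R\to O_{fP}$.
\end{defn}

\begin{rmk}\label{rmk:natural}
This definition involves only the algebra $\R$ and the map $\rho$. If an isomorphism $\R\cong\R'$ carries $\ker\rho$ to $\ker\rho'$, then the induced isomorphism $O\cong O'$ carries $\cL(\rho)$ to $\cL(\rho')$.
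\end{rmk}

For a Maurer--Cartan element $a$ over $O$, put $d_a=d+[a,-]$ and define an $O$-linear map
\[ \beta_a\colon\Lambda^2\Theta\to D^2\hot O,\qquad \beta_a(v\wedge w)=v(a)\,w(a)-w(a)\,v(a). \]

\begin{lemma}\label{lemma:lift}
Suppose that $a$ is gauge equivalent to $\rho(u)$. Then $\rho$ lifts to $O_P$ if and only if $\beta_a(P)$ is $d_a$-exact.
\end{lemma}

\begin{proof}
The Maurer--Cartan equation for $a+b\hbar$ over $O_P$ reads $d_ab+\beta_a(P)=0$. So $\beta_a(P)$ is exact if and only if $a$ lifts to a Maurer--Cartan element over $O_P$. Gauge transformations lift to $O_P$, hence we may assume $a=\rho(u)$.

A lift of $\rho$ gives a lift of $a$. Conversely, let $a+b\hbar$ be a lift of $a$. The gauge transformation $1+\lambda\hbar$ replaces $b$ by $b-d_a\lambda$. The equation $\lambda+\delta[a,\lambda]=\delta b$ can be solved recursively with $\lambda\in\delta(D^1)\hot O$, and then $\delta(b-d_a\lambda)=0$. By (K1) the new lift comes from a lift of $\rho$.
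\end{proof}

\begin{defn}
An \emph{Euler derivation} of a complete local algebra is a derivation which preserves $\m$ and induces the identity on $\m/\m^2$.
\end{defn}

\begin{lemma}\label{lemma:euler}
\begin{enumerate}
\item If $D$ is formal, then $\R$ has an Euler derivation.
\item Suppose that $\R$ has an Euler derivation, and that $\rho\colon\R\to O$ is a surjection whose kernel in $\R^{\ab}$ is a minimal prime. Then $O$ has an automorphism which preserves $\cL(\rho)$ and acts on $\m/\m^2$ as multiplication by $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), by (K2) we may assume $d=0$. Then the $r_j$ are homogeneous of degree two, and the derivation $t_i\mapsto t_i$ descends to $\R$.

For (2), let $\varepsilon$ be an Euler derivation. It descends to $\R^{\ab}$, and then to $O$, since a derivation of a Noetherian $\mathbb Q$-algebra preserves each minimal prime. The exponential of $(\log2)\varepsilon$ converges on each finite-dimensional algebra $\R/\m^k$. It defines an automorphism of $\R$ preserving $\ker\rho$, to which we apply Remark~\ref{rmk:natural}.
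\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hyper-holomorphic bundles and their moduli spaces}\label{sec:moduli}

Let $X$ be an irreducible holomorphic symplectic manifold of dimension $2n$ with a fixed K\"ahler class. Let $(g,I,J,K)$ be the corresponding hyper-K\"ahler structure, and $\sigma=\omega_J+i\omega_K$ the symplectic form. The group $\SU(2)$ of unit quaternions acts on differential forms by algebra automorphisms, and $J\sigma=\bar\sigma$. An $\SU(2)$-invariant $2$-form is primitive for $\omega_I$, $\omega_J$ and $\omega_K$.

A unitary connection is \emph{hyper-holomorphic} if its curvature is $\SU(2)$-invariant, and \emph{projectively hyper-holomorphic} if the trace-free part of its curvature is. From now on $E$ is a slope stable bundle whose Hermite--Einstein connection $\nabla$ is projectively hyper-holomorphic. For a stable bundle this condition is equivalent to the $\SU(2)$-invariance of the discriminant~\cite[Theorem~11.1]{V96}, so it passes to small deformations.

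\subsection{The quaternionic Dolbeault algebra}
The space $\D^k(E)$ is the quotient of $A^k(\End E)$ by the sum of the $\SU(2)$-subrepresentations of weight less than $k$. Thus $\D^1(E)=A^1(\End E)$, and $\D^2(E)$ consists of $2$-forms modulo invariant ones. The connection induces a differential $d$. By~\cite{V07} (see also~\cite[\S3.2]{MO}) there is an isomorphism of DG algebras
\[ \D(E)\cong\bigoplus_k S^kV\otimes A^{0,k}(\End E),\qquad d=x\debar_J+y\debar, \]
where $\debar_J=J^{-1}\nabla^{1,0}J$, and $\SU(2)$ acts through its standard representation $V=\langle x,y\rangle$.

Let $\cH^k\cong\Ext^k(E,E)$ be the space of $\debar$-harmonic $(0,k)$-forms. Define an antilinear isometry of $A^{0,\ast}(\End E)$ by $\iota(\alpha)=J(\alpha^\ast)$, where $\ast$ conjugates the form and takes the adjoint of the endomorphism. We need the following results of Hodge theory, see~\cite[\S4]{V96}, \cite{V07} and~\cite[Lemmas~3.9 and~3.10]{MO}.

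\begin{itemize}
\item[(H1)] The operators $\debar$ and $\debar_J$ have the same Laplacian. It commutes with $\iota$, with multiplication by $\bar\sigma$, and with the adjoint $\Lambda_{\bar\sigma}$ of this multiplication. A form which is closed for both differentials differs from its harmonic part by a $\debar\debar_J$-exact form.
\item[(H2)] The inclusion of harmonic forms gives $S^kV\otimes\cH^k\cong H^k(\D(E))$.
\end{itemize}

If $\alpha\in A^{0,2}(\End E)$ is $\debar\debar_J$-exact, then $x^2\alpha$, $xy\alpha$ and $y^2\alpha$ are $d$-exact. Hence under (H2) the product $H^1\otimes H^1\to H^2$ is the tensor product of the multiplication of polynomials and the Yoneda product.

The subspace $V\otimes\cH^1=\cH^1\oplus(\cH^1)^\ast$ of $\D^1(E)$, the star denoting adjoints, consists of the forms $\alpha$ with $d\alpha=0$ and $\nabla^\ast\alpha=0$. Its skew-hermitian elements form a quaternionic vector space, which we identify with $\cH^1$ by $\alpha\mapsto\alpha^{0,1}$. Under this identification $I$ acts as $i$ and $J$ as $-\iota$.

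\subsection{Branches of the moduli space}
Let $E_s=(E,\debar+b(s))$ be a holomorphic deformation of $E$ over a smooth germ. As $H^1(X,\cO_X)=0$, we may take $b(s)$ trace-free. Since $E$ is simple, $\nabla^\ast\nabla$ is invertible on trace-free endomorphisms. The analytic implicit function theorem therefore gives Hermite--Einstein connections
\[ \nabla_s=\nabla+a(s),\qquad a(0)=0, \]
whose $(0,1)$-parts are complex gauge equivalent to $\debar+b(s)$. The forms $a(s)$ are smooth, trace-free and skew-hermitian, and the germ of $a$ is real analytic in every Sobolev norm. All the $\nabla_s$ are projectively hyper-holomorphic, and their curvatures have the same trace. So
\begin{equation}\label{eq:MC}
da(s)+a(s)^2=0\quad\text{in }\D^2(E),
\end{equation}
and $\D(E_s)$ is $\D(E)$ with the differential $d_{a(s)}$. For a tangent vector $v$ at $s$, the derivative $v(a)$ is $d_{a(s)}$-closed. We decompose it as
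\begin{equation}\label{eq:h}
v(a)=h(v)+\nabla_s\lambda(v),\qquad \nabla_s^\ast h(v)=0,\qquad\tr\lambda(v)=0 .
\end{equation}
Then $h(v)^{0,1}$ is the harmonic representative of the Kodaira--Spencer class of $v$.

A \emph{branch} of $E$ is an irreducible component of the reduced germ of the Kuranishi space $\Def(E)$. The next result is due to Verbitsky~\cite{V96,V99}. We include a proof in order to have it in the form that we need.

\begin{prop}[Verbitsky]\label{prop:branches}
The cone $Q=\{\alpha\in\Ext^1(E,E):\alpha^2=0\}$ is set-theoretically a finite union of quaternionic linear subspaces, and its irreducible components are the tangent spaces of the branches. Every branch $M$ is smooth, the spaces $h(T_sM)$ are quaternionic, and the $L^2$ metric $\|h(v)\|^2$ on $M$ is hyper-K\"ahler.
\end{prop}

\begin{proof}
By the quadraticity theorem (\cite[Theorem~11.2]{V96}, \cite[\S4.2]{MO}) there is an isomorphism of germs $\Def(E)\cong(Q,0)$ tangent to the identity. Let $\alpha\in V\otimes\cH^1$ be skew-hermitian with $\alpha^{0,1}\in Q$. It is tangent to a deformation over a disc, and differentiating \eqref{eq:MC} twice shows that $\alpha^2$ is exact in $\D(E)$. The product on cohomology is $\SU(2)$-equivariant, so the same holds for all $\SU(2)$-translates of $\alpha$. Thus $Q$ is $\SU(2)$-invariant, and it is a complex subvariety for $J$ as well as for $I$.

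The second fundamental form $B$ of the smooth locus of $Q_{\mathrm{red}}$ is then bilinear for both $I$ and $J$. It vanishes, because $IJB(v,w)=B(Iv,Jw)=JIB(v,w)$. Hence the components of $Q$ are quaternionic linear subspaces, and the branches are smooth.

The Kuranishi family of a simple bundle is universal at nearby points. So $(M,s)$ is a branch of $E_s$, and $h(T_sM)$ is quaternionic. For $L=I,J,K$, the fundamental form of the $L^2$ metric is a constant multiple of
\[ (v,w)\longmapsto\int_X\tr\bigl(h(v)\wedge h(w)\bigr)\,\omega_L^{2n-1}=\int_X\tr\bigl(v(a)\wedge w(a)\bigr)\,\omega_L^{2n-1}. \]
The equality follows from Stokes' theorem, since invariant $2$-forms are primitive. The right hand side is the pullback of a constant form on the space of connections, so it is closed. We conclude by~\cite[Lemma~6.8]{Hit}.
\end{proof}

On a hyper-K\"ahler manifold $M$ we write $T=T_\CC M=V\otimes W$, where $W=T^{1,0}M$ and $V$ is regarded as a trivial flat bundle. For a branch this agrees, through $h$, with the decomposition $V\otimes\cH^1$. We denote by $O_M$ the ring of complex formal power series in real analytic coordinates of $M$ at the base point, and call $\Spec O_M$ the \emph{complexified formal germ} of $M$.

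%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The quaternionic Dolbeault algebra along a branch}\label{sec:qD}

\subsection{The kernel of the Yoneda product}
Let $M$ be a branch of $E$. Regard $W_s$ as a space of harmonic $(0,1)$-forms for $\nabla_s$, and put
\[ \mu(\alpha\wedge\alpha')=\alpha\alpha'-\alpha'\alpha,\qquad \cN_s=\ker\bigl(\mu\colon\Lambda^2W_s\to\Ext^2(E_s,E_s)\bigr). \]
Let $\cP_s$ be the kernel of the analogous map $\Lambda^2T_s\to H^2(\D(E_s))$. The description of the product following (H2) gives
\begin{equation}\label{eq:P}
\cP_s=(\Lambda^2V\otimes S^2W_s)\oplus(S^2V\otimes\cN_s).
\end{equation}

\begin{prop}\label{prop:parallel}
The spaces $\cN_s$ form a parallel subbundle $\cN\subseteq\Lambda^2W$. It is stable under $\iota$ and is annihilated by the holomorphic symplectic form $\sigma_M$ of $M$.
\end{prop}

\begin{proof}
For $P,P'\in\Lambda^2W_s$ define
\[ \Phi_1(P)=\int_X\tr\mu(P)\,\sigma^n\bar\sigma^{n-1},\qquad
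\Phi_2(P,P')=\int_X\tr\bigl(\mu(P)\mu(P')\bigr)\,\sigma^n\bar\sigma^{n-2}, \]
with $\Phi_2=0$ if $n=1$. The form $\Phi_1$ is a non-zero multiple of $\sigma_M$.

We first show that $\Phi_1$ and $\Phi_2$ are parallel. They depend only on Dolbeault classes and are invariant under complex gauge transformations. They can thus be computed from the partial derivatives of the holomorphic family $b(s)$, so they are holomorphic tensors on $M$. Since $M$ is K\"ahler, their covariant derivatives in directions of type $(0,1)$ vanish. On the other hand $\iota\mu(P)=\mu(\iota P)$. As $J$ exchanges $\sigma$ and $\bar\sigma$ and acts trivially in top degree, we get
\[ \Phi_1(P)=\overline{\Phi_1(\iota P)},\qquad\Phi_2(P,P')=\overline{\Phi_2(\iota P,\iota P')}. \]
The antilinear map $\iota$ is parallel on $W$, so the derivatives in directions of type $(1,0)$ vanish too.

All the assertions now follow from the equality
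\[ \cN_s=\{P\in\Lambda^2W_s:\ \Phi_1(P)=0\ \text{ and }\ \Phi_2(P,-)=0\}. \]
One inclusion is clear. For the other, take $P$ in the right hand side and let $\gamma$ be the harmonic part of $\mu(P)$. The form $\tr\gamma$ is a constant multiple of $\bar\sigma$, and it vanishes because $\Phi_1(P)=0$. By (H1), $\Lambda_{\bar\sigma}\gamma$ is a trace-free holomorphic endomorphism of $E_s$, hence zero. For $n=1$ this already gives $\gamma=0$.

For $n\geq2$, the kernel of $\Lambda_{\bar\sigma}$ on scalar $(0,2)$-forms at a point is an irreducible $\Sp(n)$-module. On it the pairing $(\eta,\eta')\mapsto\eta\wedge J\bar\eta'\wedge\sigma^n\bar\sigma^{n-2}$ is invariant and non-degenerate, so it is a non-zero multiple of the hermitian product. The harmonic part of $\mu(\iota P)$ is $\iota\gamma$, and therefore
\[ 0=\Phi_2(P,\iota P)=\int_X\tr(\gamma\wedge\iota\gamma)\,\sigma^n\bar\sigma^{n-2}=c\,\|\gamma\|^2,\qquad c\neq0. \]
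Thus $\gamma=0$, that is $P\in\cN_s$.
\end{proof}

\begin{cor}\label{cor:dichotomy}
If a branch of complex dimension $2m$ has holonomy $\Sp(m)$, then the Yoneda product $\Lambda^2W_s\to\Ext^2(E_s,E_s)$ is either injective for all $s$, or of rank one for all $s$.
\end{cor}

\begin{proof}
The kernel of $\sigma_M$ on $\Lambda^2W_s$ is zero or an irreducible $\Sp(m)$-module.
\end{proof}

The second case occurs on K3 surfaces, and the first for the ten-dimensional moduli spaces of~\cite{Bot24}.

\subsection{The hull of the quaternionic Dolbeault algebra}
Let $\R$ be the non-commutative hull of $\D(E)$. For a branch $M$, the Taylor series of $a(s)$ is a Maurer--Cartan element over $O_M$. By (K1) it is gauge equivalent to $\rho_M(u)$ for some homomorphism $\rho_M\colon\R\to O_M$. The map on tangent spaces is the inclusion $V\otimes W_0\subseteq V\otimes\cH^1$, so $\rho_M$ is surjective.

\begin{prop}\label{prop:components}
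The map $M\mapsto\Spec O_M$ is a bijection between the branches of $E$ and the reduced irreducible components of $\Spec\R^{\ab}$.
\end{prop}

\begin{proof}
Let $W^1,\dots,W^l\subseteq\cH^1$ be the components of $Q$, and let $Z_1,\dots,Z_l\subseteq\Spec\R^{\ab}$ be the complexified formal germs of the corresponding branches. The tangent space of $Z_k$ is $V\otimes W^k$, so none of them contains another. It remains to show that every component lies in some $Z_k$.

For $t\in\CC$, evaluation at $(x,y)=(t,1)$ is a morphism of DG algebras
\[ \D(E)\longrightarrow D_t=\bigl(A^{0,\ast}(\End E),\,\debar+t\debar_J\bigr). \]
By the $\debar\debar_J$-lemma, the inclusion $(\ker\debar_J,\debar)\to D_t$ is a quasi-isomorphism for every $t$; see~\cite[Proposition~1.10 and the proof of Theorem~1.8]{MO}. Hence the spectrum $Y_t$ of the commutative hull of $D_t$ is isomorphic to the formal germ of $Q$, compatibly with the identification of the tangent spaces with $\cH^1$. Let $Y_{k,t}$ be its reduced component with tangent space $W^k$.

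The evaluation induces a morphism $f_t\colon\Spec\R^{\ab}\to Y_t$ with differential $x\alpha+y\alpha'\mapsto t\alpha+\alpha'$. For $t\neq t'$ the pair $(f_t,f_{t'})$ is bijective on tangent spaces, so it is a closed embedding into the formal product $Y_t\times Y_{t'}$. The map $f_t$ sends $Z_k$ into some component of $Y_t$, and its differential shows that this component is $Y_{k,t}$. Thus $(f_t,f_{t'})$ restricts to an isomorphism of smooth germs $Z_k\cong Y_{k,t}\times Y_{k,t'}$.

Let $Z$ be a reduced component of $\Spec\R^{\ab}$. For every $t$ there is an index $k$ with $f_t(Z)\subseteq Y_{k,t}$. The same index occurs for two different values of $t$, and then $Z\subseteq Z_k$.
\end{proof}

\begin{prop}\label{prop:L=P}
For every branch $M$, the set $\cL(\rho_M)$ is the module of formal sections of the parallel subbundle $\cP\subseteq\Lambda^2T$.
\end{prop}

\begin{proof}
By Lemma~\ref{lemma:lift} we have to study the equation
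\begin{equation}\label{eq:linear}
d_{a}b=\beta_a(P)
\end{equation}
over $O_M$. At a point $s\in M$ it is solvable exactly when $P\in\cP_s$, by \eqref{eq:h}. Since the cohomology of $\D(E_s)$ may jump, we compare the two problems by reducing them to one linear system in finitely many unknowns.

For $s$ near $0$, the operator $\nabla^\ast\nabla_s$ is invertible on the orthogonal complement of the constant multiples of the identity. Adding a $d_a$-exact term to $b$, we may therefore impose $\nabla^\ast b=0$, both pointwise and formally. The operator $(d,\nabla^\ast)$ on $\D^1(E)$ has injective symbol, because a non-zero decomposable real $2$-form is never $\SU(2)$-invariant. Fix a large Sobolev exponent. Then $d$, restricted to the kernel of $\nabla^\ast$, has closed range and finite-dimensional kernel $V\otimes\cH^1$. By elliptic regularity, Sobolev solutions of \eqref{eq:linear} with $\nabla^\ast b=0$ are smooth, and so are the coefficients of formal solutions.

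Write $b=b_0+b_1$, with $b_0\in V\otimes\cH^1$ and $b_1$ orthogonal to this space. The projection of \eqref{eq:linear} to the range of $d$ determines $b_1$ as a linear function of $(b_0,P)$, real analytic in $s$. The Taylor series of this function does the same for the formal problem. The complementary projection becomes a family of linear equations in the finite-dimensional unknown $(b_0,P)$, whose coefficients are real analytic functions on a fixed ball.

A minor of this system vanishes identically if and only if its Taylor series does. So its rank at a general point equals its rank over the fraction field of $O_M$. By Cramer's rule, there are analytic solutions which form a basis of the solution space both at a general point and over this field. Their $P$-components span $\cP_s$ for general $s$. Hence $\cL(\rho_M)$ and the module of formal sections of $\cP$ span the same vector space over the fraction field. Both are saturated submodules of $\Lambda^2\Theta$, so they coincide.
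\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Recovering the metric of the moduli space}\label{sec:metric}

\subsection{A rigidity result for hyper-K\"ahler germs}
Let $M$ be a germ of hyper-K\"ahler manifold, and let $\iota$ be the quaternionic structure of $W$. We call a subbundle $\cP\subseteq\Lambda^2T$ \emph{admissible} if it has the form \eqref{eq:P}, with $\cN$ parallel, stable under $\iota$ and annihilated by $\sigma_M$.

The de Rham decomposition writes $M$ as the product of a flat germ and of a germ $M_{\nf}$ without flat factors. The complexified distribution $T_{\nf}\subseteq T$ tangent to the second factor is the annihilator of the parallel $1$-forms. The metric is real analytic, so its local holonomy algebra is generated by the curvature and its derivatives at the base point~\cite[Chapter~II, \S10]{KN}. Consequently $T_{\nf}$ has the same description on the complexified formal germ.

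\begin{prop}\label{prop:rigidity}
Let $M$ and $M'$ be hyper-K\"ahler germs with admissible subbundles $\cP$ and $\cP'$. Let $\varphi$ be an isomorphism of their complexified formal germs which carries $\cP$ to $\cP'$. Then $\varphi$ restricts to an isomorphism between the complexified formal germs of $M_{\nf}$ and $M'_{\nf}$, and this restriction preserves the Levi-Civita connections.
\end{prop}

\begin{proof}
We identify the two formal germs by $\varphi$. In this proof $\nabla$ and $\nabla'$ are the Levi-Civita connections, and $\Rm$ and $\Rm'$ their curvatures.

\smallskip
\emph{Step 1: the stabiliser of $\cP$.} Let $\mathfrak s\subseteq\mathfrak{gl}(T)$ be the infinitesimal stabiliser of $\cP$, or equivalently of its annihilator $S^2V^\vee\otimes\cN^\perp$. It contains $\mathfrak{sl}(V)$. Decomposing under this subalgebra we get
\[ \mathfrak s=(1\otimes\mathfrak s_0)\oplus(\mathfrak{sl}(V)\otimes\cC) \]
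for parallel subbundles $\mathfrak s_0,\cC\subseteq\End W$.

Take $\xi\in\mathfrak{sl}(V)$, $\eta\in S^2V^\vee$, $c\in\End W$ and $\kappa\in\cN^\perp$. Let $\eta_+,\kappa_+$ be the symmetric parts and $\eta_-,\kappa_-$ the skew parts of $\eta(\xi\,\cdot,\cdot)$ and $\kappa(c\,\cdot,\cdot)$. Up to sign, $\xi\otimes c$ sends $\eta\otimes\kappa$ to $2\eta_+\otimes\kappa_-+2\eta_-\otimes\kappa_+$. Each of $\eta_+$ and $\eta_-$ is non-zero for suitable $\xi$ and $\eta$. Therefore
\[ \cC=\{c\in\End W:\ \kappa(c\,\cdot,\cdot)\in\cN^\perp\text{ for all }\kappa\in\cN^\perp\}. \]
This is a unital algebra. Since $\sigma_M\in\cN^\perp$, all its elements are self-adjoint for $\sigma_M$, so it is commutative. It is stable under conjugation by $\iota$, hence spanned by elements commuting with $\iota$. Such elements are hermitian, because $\sigma_M(\cdot,\iota\,\cdot)$ is a multiple of the hermitian metric of $W$.

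It follows that $\cC$ is spanned by the projectors of a parallel decomposition $W=\bigoplus_iW_i$, with $\rk W_i\geq2$. The Lie algebra $\mathfrak s_0$ acts on $\cC$ by derivations, hence trivially. Putting $T_i=V\otimes W_i$, we conclude that $\mathfrak s$ preserves each $T_i$ and acts on it through $\mathfrak{gl}(V)\otimes1+1\otimes\mathfrak{gl}(W_i)$.

\smallskip
\emph{Step 2: the difference of the connections.} Both connections are torsion-free and preserve $\cP$. So $S=\nabla'-\nabla$ is symmetric and $S(v,-)\in\mathfrak s$ for all $v$. For $i\neq j$ we have $S(T_i,T_j)\subseteq T_i\cap T_j=0$.

Using the basis of $V$, write vectors of $T_i$ as matrices with two columns and covectors as matrices with two rows, the pairing being the trace. The first prolongation of $\mathfrak{gl}(V)\otimes1+1\otimes\mathfrak{gl}(W_i)$ consists of the symmetric maps
\[ S_\Upsilon(v,w)=v\Upsilon w+w\Upsilon v,\qquad\Upsilon\in T_i^\vee. \]
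This is the classical formula for a change of paraconformal connection, see~\cite{BE}. Hence $S(v,w)=\sum_iS_{\Upsilon_i}(v_i,w_i)$ for formal sections $\Upsilon_i$ of $T_i^\vee$, where $v_i$ denotes the component of $v$ in $T_i$.

\smallskip
\emph{Step 3: the Ricci tensors.} Put $\Pi_i(v)=\nabla_v\Upsilon_i-\Upsilon_iv_i\Upsilon_i$. Expanding the curvature of $\nabla+S$ gives
\begin{equation}\label{eq:curv}
\Rm'(v,v')w-\Rm(v,v')w=\sum_i\Bigl(S_{\Pi_i(v)}(v'_i,w_i)-S_{\Pi_i(v')}(v_i,w_i)\Bigr).
\end{equation}
Regard $\Pi_i$ as a bilinear form on $T\times T_i$. On bilinear forms on $T_i=V\otimes W_i$ there are two commuting involutions $\tau_V$ and $\tau_W$, which exchange respectively the two arguments in $V$ and the two arguments in $W_i$. Both connections are Ricci-flat. Taking the trace of \eqref{eq:curv} over $v$, we find for $w\in T_i$
\[ \bigl((\tau_V+\tau_W)\Pi_i\bigr)(v'_i,w)=(\rk W_i+2)\,\Pi_i(v',w). \]
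The eigenvalues of $\tau_V+\tau_W$ belong to $\{0,\pm2\}$. So $\Pi_i$ vanishes on $T_i\times T_i$, and the same equation then shows that it vanishes identically. We have proved that
\begin{equation}\label{eq:riccati}
\Rm'=\Rm\qquad\text{and}\qquad\nabla_v\Upsilon_i=\Upsilon_iv_i\Upsilon_i .
\end{equation}

\smallskip
\emph{Step 4: conclusion.} Consider the $\Mat_2$-valued $1$-form $\theta_i(v)=\Upsilon_iv_i$. By \eqref{eq:riccati} it satisfies $d\theta_i=\theta_i\wedge\theta_i$. Hence there is an invertible formal $2\times2$ matrix $\psi_i$ with $d\psi_i=-\psi_i\theta_i$, and $\nabla(\psi_i\Upsilon_i)=0$. The rows of $\psi_i\Upsilon_i$ are thus parallel sections of $W_i^\vee$. It follows that $\Upsilon_iw_i=0$ for all $w\in T_{\nf}$.

For such $w$, the vector $S(v,w)=\sum_iw_i\theta_i(v)$ lies in $T_{\nf}$, and it is zero if $v$ also lies in $T_{\nf}$. In particular $\nabla'$ preserves $T_{\nf}$. Since $\Rm'=\Rm$ takes values in $T_{\nf}$, the annihilator of $T_{\nf}$ is flat for $\nabla'$, so it is spanned by $\nabla'$-parallel forms. This means that $T'_{\nf}\subseteq T_{\nf}$, and equality follows by symmetry. The leaves of the two distributions through the origin coincide, and $S$ vanishes on their tangent bundle.
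\end{proof}

\subsection{The Torelli theorem and the formality problem}
Two Riemannian manifolds, or germs, are \emph{homothetic} if they are isometric after multiplying one of the metrics by a positive constant. We call a point of a hyper-K\"ahler manifold \emph{ordinary} if both $\Rm$ and $\nabla\Rm$ are non-zero there. A locally symmetric Ricci-flat metric is flat. So, unless the metric is flat, the ordinary points form the complement of a proper real analytic subset.

\begin{thm}\label{thm:torelli}
Let $E$ and $E'$ be stable projectively hyper-holomorphic bundles on two irreducible holomorphic symplectic manifolds. Assume that $\D(E)$ and $\D(E')$ are quasi-isomorphic DG algebras, or only that their non-commutative hulls are isomorphic. Then there is a bijection $M\mapsto M'$ between their branches such that:
\begin{enumerate}
\item the complexified formal germs of $M$ and $M'$, with their Levi-Civita connections, are isomorphic;
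\item if $M$ has irreducible holonomy and $[E]$ is an ordinary point of $M$, then the germs $(M,[E])$ and $(M',[E'])$ are homothetic.
\end{enumerate}
\end{thm}

\begin{proof}
By (K2) we have an isomorphism $\R\cong\R'$. It matches the minimal primes of the abelianisations. By Proposition~\ref{prop:components} it induces a bijection of branches and isomorphisms $O_M\cong O_{M'}$. These carry $\cP$ to $\cP'$, by Remark~\ref{rmk:natural} and Proposition~\ref{prop:L=P}. The subbundles $\cP$ and $\cP'$ are admissible by Proposition~\ref{prop:parallel}. Proposition~\ref{prop:rigidity} now identifies the non-flat factors together with their connections. The flat factors have the same dimension, and (1) follows.

For (2), the holonomy of $M$ is $\Sp(m)$, where $4m$ is the real dimension. Up to scalars there is only one invariant symmetric form on $V\otimes W$. Under the isomorphism in (1), the metrics therefore satisfy $g_{M'}=c\,g_M$ for some $c\in\CC^\times$. At the base point
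\[ |\Rm'|^2=c^{-2}|\Rm|^2,\qquad|\nabla'\Rm'|^2=c^{-3}|\nabla\Rm|^2 . \]
As the point is ordinary, $c^2$ and $c^3$ are positive real numbers. So $c>0$, and after rescaling we may assume $c=1$.

Choose real orthonormal bases at the base points. For each $k$, the tuples of real tensors $(\Rm,\dots,\nabla^k\Rm)$ and $(\Rm',\dots,(\nabla')^k\Rm')$ lie in the same orbit of $\mathrm O(4m,\CC)$. Every $\mathrm O(4m)$-invariant polynomial takes the same value on them. Such polynomials separate the orbits of the compact group $\mathrm O(4m)$, so the tuples are related by a real orthogonal matrix. By compactness one matrix works for all $k$. Since the metrics are real analytic, this matrix is the differential of a local isometry~\cite[Chapter~VI, \S7]{KN}.
\end{proof}

We say that an irreducible holomorphic symplectic manifold $\cM$ is a \emph{moduli component} if it is a reduced irreducible component of the moduli space of stable projectively hyper-holomorphic bundles on some $X$. Its germs are then branches, and its $L^2$ metric has irreducible holonomy.

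\begin{cor}\label{cor:global}
Let $\cM$ and $\cM'$ be moduli components, let $[E]\in\cM$ be an ordinary point and let $[E']\in\cM'$. If $\D(E)$ and $\D(E')$ are quasi-isomorphic, then there is a homothety $\cM\to\cM'$ sending $[E]$ to $[E']$.
\end{cor}

\begin{proof}
A local isometry between complete simply connected real analytic Riemannian manifolds extends to a global one~\cite[Chapter~VI, \S6]{KN}.
\end{proof}

\begin{thm}\label{thm:flat}
Let $E$ be a stable projectively hyper-holomorphic bundle. If $\D(E)$ is formal, or more generally if its non-commutative hull has an Euler derivation, then every branch of $E$ is flat. In particular, $\D(E)$ is not formal at any point of a moduli component.
\end{thm}

\begin{proof}
Let $M$ be a branch. By Lemma~\ref{lemma:euler} and Propositions~\ref{prop:components} and~\ref{prop:L=P}, its complexified formal germ has an automorphism which preserves $\cP$ and has differential $2\id$. By Proposition~\ref{prop:rigidity} this restricts to an affine automorphism of the complexified formal germ of $M_{\nf}$. At the base point, the tensor $\nabla^k\Rm$ of $M_{\nf}$ has type $(1,k+3)$ and is invariant under $2\id$, so it is zero. This holds for every $k$ and the metric is real analytic. Hence $M$ is flat.
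\end{proof}

\subsection{A converse for point-like bundles}
Call $E$ \emph{point-like} if the algebra $\Ext^\ast(E,E)$ is the exterior algebra on $\Ext^1(E,E)$. Then $M=\Def(E)$ is smooth. On a K3 surface, every stable bundle with a two-dimensional moduli space is point-like. We write $Z_X$ and $Z_M$ for the twistor spaces of $X$ and $M$.

\begin{prop}\label{prop:twistor}
Let $E$ be point-like, and let $\ell\subset Z_M$ be the twistor line of the point $[E]$. Then $\D(E)$ is quasi-isomorphic, as a DG algebra, to $\RHom_{Z_M}(\cO_\ell,\cO_\ell)$.
\end{prop}

\begin{proof}
A bundle with $\SU(2)$-invariant curvature pulls back to a holomorphic bundle on the twistor space~\cite[Lemma~5.1]{KV}. Let $\cE$ be the sheaf of algebras on $Z_X$ obtained in this way from $\End E$, and let $\pi\colon Z_X\to\PP^1$ be the projection.

Pulling back forms and taking $(0,\ast)$-parts gives a morphism of DG algebras $\D(E)\to A^{0,\ast}(Z_X,\cE)$. Its restrictions to the fibres of $\pi$ are the evaluations of $\D(E)$ at the points $(x:y)\in\PP^1$. By (H1), the cohomology algebra of each fibre is $\Ext^\ast(E,E)$, represented by the same harmonic forms. So $R^k\pi_\ast\cE=\cO(k)\otimes\cH^k$. The Leray spectral sequence and (H2) show that the morphism is a quasi-isomorphism. Moreover $R^\ast\pi_\ast\cE$ is the exterior algebra on $R^1\pi_\ast\cE$.

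Let $\mathbf E$ be the pullback of $E$ to $X\times M$ with the universal connection, which is $\nabla_s$ along $X$ and $v\mapsto v+\lambda(v)$ along $M$, for $\lambda$ as in \eqref{eq:h}. The mixed component of its curvature is $h$. The component $F_M$ along $M$ is trace-free, and the Bianchi identity gives
\[ \nabla_s^\ast\nabla_sF_M(v,w)=\pm2\sum_k\bigl[h(v)(e_k),h(w)(e_k)\bigr] \]
for an orthonormal frame $(e_k)$ of $X$; see~\cite[\S5.2]{DK}. Since $h$ is $\SU(2)$-equivariant, both components are invariant under the diagonal action of $\SU(2)$. The central part of the curvature along $X$ is that of $\nabla$. Thus $\Hom(\mathrm{pr}_X^\ast E,\mathbf E)$ has invariant curvature. It defines a holomorphic bundle $U$ of right $\cE$-modules on $Z_X\times_{\PP^1}Z_M$, whose restriction over $\ell$ is $\cE$.

Let $p_1,p_2$ be the projections of this fibre product. The functor $Rp_{1\ast}(U\otimes p_2^\ast(-))$ takes $\cO_\ell$ to the free module $\cE$. It induces a morphism
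\[ \RHom_{Z_M}(\cO_\ell,\cO_\ell)\longrightarrow\RHom_{\cE}(\cE,\cE)=R\Gamma(Z_X,\cE) \]
in the homotopy category of DG algebras. The construction is local over $\PP^1$, so it suffices to look at the induced morphism of sheaves of cohomology algebras
\[ \Lambda^\ast N_{\ell/Z_M}=\mathcal{E}xt^\ast(\cO_\ell,\cO_\ell)\longrightarrow R^\ast\pi_\ast\cE . \]
In degree one this is the Kodaira--Spencer map. Over a complex structure $L$ it sends $v$ to the class of the $(0,1)$-part of $h(v)$ with respect to $L$, and it is an isomorphism. Both sides are exterior algebras, so the morphism is an isomorphism in every degree.
\end{proof}

\begin{cor}\label{cor:complete}
Let $E$ and $E'$ be point-like, with Kuranishi spaces $M$ and $M'$.
\begin{enumerate}
\item The algebra $\D(E)$ is formal if and only if $M$ is flat.
\item Suppose that $M$ has irreducible holonomy and that $[E]$ is ordinary. Then $\D(E)$ and $\D(E')$ are quasi-isomorphic if and only if the germs $(M,[E])$ and $(M',[E'])$ are homothetic.
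\end{enumerate}
\end{cor}

\begin{proof}
Necessity follows from Theorems~\ref{thm:flat} and~\ref{thm:torelli}. If $M$ is flat, then $Z_M$ is a neighbourhood of the zero section $\ell$ in a direct sum $G$ of copies of $\cO_{\PP^1}(1)$. The Koszul resolution identifies $\RHom(\cO_\ell,\cO_\ell)$ with $R\Gamma(\PP^1,\bigoplus_k\Lambda^kG[-k])$ as a DG algebra. This is formal, because the bundles $\Lambda^kG$ have no higher cohomology.

In (2), a homothety preserves the sphere of parallel complex structures, together with its orientation given by quaternion multiplication. It therefore induces an isomorphism between neighbourhoods of the two twistor lines, and Proposition~\ref{prop:twistor} applies.
\end{proof}

We do not know whether flatness implies formality for bundles which are not point-like.

\subsection{Examples}

\begin{example}[Recovering a K3 metric]\label{ex:K3}
Let $X$ be a K3 surface with $\Pic(X)=\ZZ H$, where $H$ is ample and $H^2=2r\geq4$, and let $g$ be the Ricci-flat metric in the class $H$. The divisor $H$ is very ample. For $z\in X$ define a bundle of rank $r$ by
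\[ 0\to E_z\to H^0(I_z(H))\otimes\cO_X\to I_z(H)\to0 . \]
A non-zero saturated subsheaf of $E_z$ of degree zero would be a trivial bundle, which is impossible since $H^0(E_z)=0$. Every non-zero subsheaf thus has degree at most $-H^2$, and $E_z$ is stable. Like every stable bundle on a K3 surface, it is projectively hyper-holomorphic.

Up to a shift, $E_z$ is obtained from $\cO_z$ by applying the spherical twist in $\cO_X$, tensoring by $\cO_X(H)$, and applying the twist again. So $E_z$ is point-like, and $z\mapsto E_z$ identifies $X$ with a moduli component. The K\"ahler class of the $L^2$ metric is proportional to a rational class~\cite[\S6.5]{DK}, hence to $H$. The $L^2$ metric is therefore a multiple of $g$.

It follows that no $\D(E_z)$ is formal. For $z$ ordinary, the quasi-isomorphism class of $\D(E_z)$ is a complete invariant of the pointed Riemannian manifold $(X,g,z)$ up to scale. The isometry group of $X$ is finite, so we get uncountably many quasi-isomorphism classes. They all have the same cohomology algebra $\bigoplus_kS^k\CC^2\otimes\Lambda^k\CC^2$, of dimension eight.
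\end{example}

\begin{example}[Hyper-holomorphic bundles of rank two]\label{ex:rank2}
Let $X$ be a K3 surface with $\Pic(X)=\ZZ H\oplus\ZZ L$, where $H^2=2$, $H\cdot L=0$ and $L^2=-12$. As $H^\perp$ contains no $(-2)$-class, we may assume that $H$ is ample. The Mukai vector $v=(2,L,-3)$ is primitive and isotropic, and the corresponding discriminant is $8$.

A strictly slope semistable sheaf with this Mukai vector would give a class $\xi\in H^\perp$ with $\xi\equiv L\pmod 2$ and $\xi^2\geq-8$, see~\cite[\S4.C]{HL}. There is no such class, so all semistable sheaves are slope stable. They are locally free, since otherwise the double dual would be a stable bundle with Mukai vector of square at most $-4$. By~\cite{Muk,Yos} the moduli space is a K3 surface. Finally $L$ is $\SU(2)$-invariant for the K\"ahler class $H$. So these bundles are hyper-holomorphic, not only projectively, and their quaternionic Dolbeault algebras are not formal.
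\end{example}

\begin{example}[Higher dimension]
For every $n\geq2$, Markman~\cite{Mar} constructs manifolds $X$ and $Y$ of type $K3^{[n]}$ and a vector bundle on $X\times Y$ which is the kernel of a derived equivalence and is projectively hyper-holomorphic for a product hyper-K\"ahler structure. Its restrictions $E_z$ to the fibres $X\times\{z\}$ are projectively hyper-holomorphic and simple, hence stable. They are point-like, and $Y$ is a moduli component. Thus no $\D(E_z)$ is formal, and for ordinary $z$ this algebra determines $Y$ with its $L^2$ metric up to scale.

The same two conclusions hold for the moduli components of type OG10 constructed by Bottini~\cite[Theorem~1.2]{Bot24}, which parametrise stable projectively hyper-holomorphic bundles on fourfolds of type $K3^{[2]}$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Deformations of autodual connections}\label{sec:autodual}

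A connection, not necessarily unitary, is \emph{autodual} if its curvature is $\SU(2)$-invariant. By~\cite[Theorem~5.8]{MO}, its autodual deformations are controlled by the quaternionic Dolbeault DG Lie algebra. We now show that the failure of associative formality produces non-quadratic singularities in this deformation problem.

A commutative complete local algebra is a \emph{cone} if it is isomorphic to the quotient of a power series ring by an ideal generated by homogeneous polynomials. A cone has an Euler derivation, and the hull of a formal DG Lie algebra is a quadratic cone. In the next statement we use the notation of Section~\ref{sec:hulls}.

\begin{prop}\label{prop:matrices}
If $\R_N$ is a cone for infinitely many $N$, then $\R$ has an Euler derivation.
\end{prop}

\begin{proof}
We use the two fundamental theorems on matrix invariants~\cite{Pro,Raz}. First, every $\mathrm{GL}_N$-equivariant polynomial map from tuples of $N\times N$ matrices to $N\times N$ matrices is a \emph{trace polynomial}: a linear combination of words in the matrices, multiplied by products of traces of non-empty words. Second, a trace polynomial of degree less than $N$ which vanishes on $N\times N$ matrices is zero as a formal expression, the traces being subject only to cyclic invariance.

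Suppose that $N\geq2$ and that $\R_N$ is a cone. Write $\R_N=S/\mathfrak a$, where $S$ is the power series ring in the entries of $T_1,\dots,T_e$. Since $\mathfrak a\subseteq\m_S^2$, an Euler derivation of $\R_N$ lifts to an Euler derivation $\varepsilon$ of $S$ preserving $\mathfrak a$. Averaging over $\mathrm U(N)$, we may assume that $\varepsilon$ is $\mathrm{GL}_N$-equivariant. Then each matrix $\varepsilon(T_i)$ is a series of trace polynomials with leading term $T_i$.

The entries of $\varepsilon(r_j(T))$ lie in $\mathfrak a$. So
\begin{equation}\label{eq:trace}
\varepsilon(r_j(T))=\sum_lG_{jl}\bigl(T,r_l(T)\bigr),
\end{equation}
where $G_{jl}(T,Y)$ is a matrix-valued power series in $T$, linear in an auxiliary matrix $Y$. Averaging again, we may take the $G_{jl}$ equivariant, hence series of trace polynomials. By the second fundamental theorem, \eqref{eq:trace} holds in degrees less than $N$ as an identity of formal expressions.

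Now set the traces of all non-empty words equal to zero. The series $\varepsilon(T_i)$ become elements $\varepsilon_0(t_i)\in t_i+\m_F^2$, which define an Euler derivation $\varepsilon_0$ of $F$. Since $r_j$ involves no traces, the left hand side of \eqref{eq:trace} becomes $\varepsilon_0(r_j)$. On the right hand side, the terms in which $r_l$ occurs inside a trace disappear, and the remaining ones lie in the two-sided ideal generated by the $r_l$. Hence $\varepsilon_0$ induces an Euler derivation of $\R/\m^N$.

The Euler derivations of the algebras $\R/\m^N$ form an inverse system of finite-dimensional affine spaces. Infinitely many of these are non-empty, hence all are. The system satisfies the Mittag-Leffler condition, so its limit is non-empty.
\end{proof}

\begin{thm}\label{thm:cone}
Let $E$ be a stable projectively hyper-holomorphic bundle with a non-flat branch. Then for all sufficiently large $N$ the hull of the DG Lie algebra $\D(E^{\oplus N})$ is not a cone. In particular, this DG Lie algebra is not formal.
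\end{thm}

\begin{proof}
We have $\D(E^{\oplus N})=\D(E)\otimes\Mat_N(\CC)$, so its hull is $\R_N$ by (K3). By Theorem~\ref{thm:flat} the algebra $\R$ has no Euler derivation. The claim follows from Proposition~\ref{prop:matrices}.
\end{proof}

\begin{cor}\label{cor:autodual}
There is a hyper-holomorphic connection on a vector bundle over a K3 surface whose Kuranishi space of holomorphic deformations is a quadratic cone, while its Kuranishi space of autodual deformations is not a cone.
\end{cor}

\begin{proof}
Take $E^{\oplus N}$, with $E$ as in Example~\ref{ex:rank2} and $N$ large. The first assertion follows from the formality of the Dolbeault algebra~\cite[Theorem~4.3]{MO}. The second follows from Theorem~\ref{thm:cone} and~\cite[Theorem~5.8]{MO}.
\end{proof}

\end{document}
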